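\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}

\title{Odds ratios and the boundary between extremal dependence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\textsf{E}}
\newcommand{\Prob}{\textsf{P}}
\newcommand{\dsp}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newtheorem{Cond}{Condition}
\newtheorem{As}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Whether extremes are asymptotically dependent is usually settled by a separate calculation for each model. We give a necessary and sufficient condition that holds for every totally positive density, in any dimension, with no assumption of smoothness or regular variation. In exponential margins, asymptotic dependence holds exactly when, for every division of the variables into $k\geq2$ groups, a log odds ratio grows along the diagonal at a rate exceeding $k-1$. A sharp upper bound on the tail dependence coefficient vanishes at this boundary. Under two regularity assumptions the same rates identify all the asymptotically dependent subsets; for pairwise Markov random fields on arbitrary graphs these are determined by packings of spanning trees. The criterion leads to a multivariate model with exact margins, mixed dependence classes, explicit joint tail exponents and continuous transitions inside the parameter space.
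\end{abstract}

\textbf{Keywords:} asymptotic independence, extreme value theory, graphical model, maximum entropy, odds ratio, total positivity.

\section{Introduction}
\label{sec:intro}

Extrapolation into the joint tail of a random vector depends above all on which of its components can be extreme together. Let $X=(X_1,\ldots,X_d)$ have standard exponential margins, and for $I\subseteq D=\{1,\ldots,d\}$ put
\begin{align}
\chi_I(t)=e^t\,\Prob(X_i>t,\ i\in I),\qquad \underline\chi_I=\liminf_{t\to\infty}\chi_I(t). \label{eq:chi}
\end{align}
We call $I$ \emph{asymptotically dependent} if $\underline\chi_I>0$. When $\chi_I(t)$ converges this is the usual definition, and a zero limit is termed \emph{asymptotic independence}.

\citet{WTDE17} constructed a bivariate copula that moves continuously from one class to the other as a shape parameter $\lambda$ passes through zero, so that the class need not be selected before fitting. Two questions remain. The first is what, outside any particular construction, places a distribution on one side of the boundary. The second, raised in their final section, is how to proceed in higher dimensions, where some groups of variables may be asymptotically dependent and others not.

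We answer both questions for totally positive densities. In two dimensions the answer to the first is as follows. If the density $f$ is totally positive of order two, then $(X_1,X_2)$ is asymptotically dependent if and only if
\begin{align}
\liminf_{t\to\infty}\frac{f(t,t)\,f(t+z,t+z)}{f(t,t+z)\,f(t+z,t)}>e^{z}\quad\text{for some } z>0. \label{eq:biv}
\end{align}
Criterion~\eqref{eq:biv} involves no integration, and only values of $f$ within a bounded distance of the diagonal. Factors of $f$ that depend on a single variable cancel, so they need not be known.

Theorem~\ref{thm:main} gives the criterion in $d$ dimensions, where there is one inequality for each partition of the variables. Theorem~\ref{thm:mixed} finds the asymptotically dependent groups when some of these inequalities fail. One consequence is that asymptotic dependence can be a collective effect: interactions too weak to produce it along any tree may do so on a graph with cycles. Since the inequalities are strict, both classes occupy regions with non-empty interior when a distribution is parameterized by its odds ratios. Theorem~\ref{thm:model} uses this to answer the second question.

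Section~\ref{sec:existing} reviews related work. Section~\ref{sec:criterion} presents the criterion with examples, Section~\ref{sec:model} the model, and Section~\ref{sec:inference} an estimator. Section~\ref{sec:discussion} discusses limitations. Proofs are in Appendix~\ref{sec:proofs}.

\section{Existing criteria and models}
\label{sec:existing}

For random scale constructions, which include the models of \citet{WTDE17} and \citet{HW19}, the class is governed by the tail of a common factor relative to those of the variables it multiplies; \citet{EOW19} give a detailed bivariate account. The conditional model of \citet{HT04} allows mixed dependence, but specifies a separate distribution for each conditioning variable.

The closest criteria to ours concern the limit set of the scaled sample cloud. A blunt limit set implies asymptotic independence \citep{BN10}, and the set determines several joint tail exponents \citep{NW22}. A limit set that reaches the corner $(1,1)$ is, however, compatible with either class. Conditions for asymptotic dependence have been found by prescribing the radial form of the density: it is homothetic in \citet{BN12}, and has truncated gamma radial distributions in the bivariate study of \citet{LW25}. Models based on limit sets allow mixed dependence \citep{WC24}, though they do not exactly reproduce the margins to which they are fitted \citep{LW25}. We assume neither a radial form nor the existence of a limit set.

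The graphical models of \citet{EH20} presuppose asymptotic dependence, as does the theory of extremal total positivity of \citet{REZ23}. Propagation of extremal dependence through a graph has been studied for trees \citep{Segers20}, decomposable graphs \citep{CP23} and block graphs \citep{PW26}, where the joint density is explicit in terms of clique margins. Our graphs are arbitrary.

Describing dependence through odds ratios, separately from the margins, goes back at least to \citet{HW87}, and underlies the minimum information models of \citet{BW14} and \citet{SY24}. Our model is a member of the latter class; what is new is its extremal behaviour. The proofs rearrange the coordinates of independent copies of $X$, a device familiar from correlation inequalities \citep{AD78,KR80}. The partitions that emerge are known in combinatorial optimization through network strength and principal partitions \citep{Cunningham85,Narayanan91}.

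\section{Odds ratio criterion}
\label{sec:criterion}

\subsection{Joint asymptotic dependence}

Let $X$ have density $f:(0,\infty)^d\to(0,\infty)$, $d\geq2$, and write $\ell=\log f$. The symbols $\vee$ and $\wedge$ denote componentwise maxima and minima. Two conditions are in force throughout.

\begin{Cond}[Margins]
\label{cond:marg}
For some $c\geq1$, $c^{-1}\leq e^t\,\Prob(X_i>t)\leq c$ for all $t\geq0$ and $i\in D$.
\end{Cond}

\begin{Cond}[Total positivity]
\label{cond:mtp}
$\ell(x\vee x')+\ell(x\wedge x')\geq\ell(x)+\ell(x')$ for all $x,x'$.
\end{Cond}

Condition~\ref{cond:mtp} is a property of the copula. Condition~\ref{cond:marg} is a standardization that can always be achieved with $c=1$. We allow $c>1$, keeping definition~\eqref{eq:chi}, so that margins need not be computed exactly. Passing to exact margins moves each coordinate by at most $\log c$, and does not alter the class.

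Let $\Pi=\{S_1,\ldots,S_k\}$ be a partition of a set $S\subseteq D$ into $|\Pi|=k$ non-empty parts, and let $\one_S$ be the indicator vector of $S$. If $x$ equals $t$ on $S$ and equals the vector $y$ on $D\setminus S$, define the log odds ratio
\begin{align}
\Gamma_\Pi(t,z;y)=\ell(x+z\one_S)+(k-1)\ell(x)-\sum_{l=1}^k\ell(x+z\one_{S_l}),\qquad z\geq0, \label{eq:Gamma}
\end{align}
and its \emph{rate}
\begin{align}
\omega(\Pi)=\sup_{z>0}\ z^{-1}\liminf_{t-\max y\to\infty}\Gamma_\Pi(t,z;y)\ \in[0,\infty]. \label{eq:omega}
\end{align}
When $S=D$ there is no $y$, and we take $\max y=0$. By Lemma~\ref{lem:basic} the supremum is also the limit as $z\to\infty$. Finally let
\[
\sigma=\min_\Pi\frac{\omega(\Pi)}{|\Pi|-1},
\]
the minimum being over partitions of $D$ with at least two parts.

\begin{thm}
\label{thm:main}
The set $D$ is asymptotically dependent if and only if $\sigma>1$. Moreover,
\begin{align}
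\underline\chi_D\leq c\,(1-1/\sigma)_+, \label{eq:bound}
\end{align}
where $a_+=\max(a,0)$.
\end{thm}

For $d=2$ the first assertion is~\eqref{eq:biv}. The second shows that in every totally positive family with standard margins the tail dependence coefficient tends to zero as $\sigma\downarrow1$. Example~\ref{eg:sharp} shows that~\eqref{eq:bound} is attained for every $d$ and every $\sigma\in(1,\infty)$.

\begin{Remark}
\label{rmk:robust}
The class is unchanged if $f$ is altered on a bounded set, or multiplied by a function bounded away from zero and infinity. The criterion therefore extends to such modifications of totally positive densities. Some global condition is nevertheless needed: the density proportional to $\exp(-x_1-x_2)+\exp\{-3\max(x_1,x_2)/2-|x_1-x_2|\}$ has rate $7/2$, but is asymptotically independent.
\end{Remark}

\subsection{Mixed dependence}

Total positivity is inherited by marginal densities, so Theorem~\ref{thm:main} can be applied to subvectors. These densities are rarely available, and we now work from $f$ alone.

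Call a non-empty set $S$ \emph{cohesive} if $\omega(\Pi)>|\Pi|-1$ for every partition $\Pi$ of $S$ with at least two parts; singletons are cohesive. The maximal cohesive sets are the \emph{blocks}. For non-empty $I$, put
\begin{align}
r(I)=\min_{S\supseteq I}\ \max_{\Pi}\,\{|\Pi|-\omega(\Pi)\}, \label{eq:r}
\end{align}
where the maximum is over all partitions of $S$, including $\{S\}$, whose rate is zero. Set $r(\emptyset)=0$. For a bounded function $g$ write $\av{g}=\limsup_{T\to\infty}T^{-1}\int_0^Tg(t)\dsp t$. The following assumptions are used only where stated.

\begin{As}
\label{as:conv}
For every $\Pi$ and $z$, $\Gamma_\Pi(t,z;y)$ converges in $[0,\infty]$ as $t-\max y\to\infty$.
\end{As}

\begin{As}
\label{as:far}
If $i$ and $j$ lie in different blocks, then for every $\epsilon>0$, uniformly over $x\in[\epsilon,\infty)^d$,
\begin{align}
\ell(x+\one_{\{i,j\}})+\ell(x)-\ell(x+\one_{\{i\}})-\ell(x+\one_{\{j\}})\to0,\qquad x_i-x_j\to\infty. \label{eq:far}
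\end{align}
\end{As}

\begin{thm}
\label{thm:mixed}
\begin{enumerate}[(i)]
\item The blocks partition $D$, and each block is asymptotically dependent.
\item For every non-empty $I$, $\Prob(X_i>t,\ i\in I)\geq\exp\{-r(I)t-o(t)\}$ as $t\to\infty$.
\item Under Assumptions~\ref{as:conv} and~\ref{as:far}, $\av{\chi_I}=0$ whenever $I$ meets more than one block. Hence $I$ is asymptotically dependent if and only if it lies within a block.
\end{enumerate}
\end{thm}

There is no excluded critical case: equality, $\omega(\Pi)=|\Pi|-1$, falls on the side of asymptotic independence.

\subsection{Markov random fields}

Suppose that, for a graph on $D$ with edge set $\mathcal E$,
\begin{align}
f(x)=\prod_{i\in D}a_i(x_i)\prod_{\{i,j\}\in\mathcal E}\psi_{ij}(x_i,x_j). \label{eq:mrf}
\end{align}
Let each $\psi_{ij}$ be totally positive, with odds ratios over $[t,t+z]^2$ that converge as $t\to\infty$, and let $\omega_{ij}$ be the rate~\eqref{eq:omega} computed from $\psi_{ij}$ alone. All terms of~\eqref{eq:Gamma} cancel except those from edges joining different parts of $\Pi$. Thus Assumption~\ref{as:conv} holds, and $\omega(\Pi)$ is the sum of the $\omega_{ij}$ over these edges.

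A \emph{packing} of a graph assigns non-negative weights to its spanning trees so that the trees through each edge $\{i,j\}$ have total weight at most $\omega_{ij}$. By the fractional form of the theorem of \citet{Tutte61} and \citet{NW61}, the supremum of the total weights of packings is $\min_\Pi\omega(\Pi)/(|\Pi|-1)$, over partitions of the vertices with at least two parts. Theorems~\ref{thm:main} and~\ref{thm:mixed} therefore give the following, whatever the $a_i$, subject to Condition~\ref{cond:marg}.

\begin{cor}
\label{cor:mrf}
Under~\eqref{eq:mrf}, $D$ is asymptotically dependent if and only if the graph has a packing of total weight greater than one. The blocks with at least two elements are the maximal vertex sets whose induced subgraphs have such a packing. Under Assumption~\ref{as:far}, no set meeting two blocks is asymptotically dependent.
\end{cor}

With a common edge rate $\omega$, joint asymptotic dependence is equivalent to $\omega>1$ on a tree, to $\omega>1-1/d$ on a cycle, and to $\omega>2/d$ on the complete graph. In general the condition can be checked in polynomial time \citep{Cunningham85}.

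\subsection{Examples}

\begin{Example}
The model fitted by \citet{WTDE17} is the copula of a pair $(A_1,A_2)$ with density proportional to
\[
g\{\max(a_1,a_2)\}\,(a_1a_2)^{\alpha-1}(a_1+a_2)^{-2\alpha},\qquad g(m)=m(1+\lambda m)_+^{-1/\lambda-1},\quad\alpha>0.
\]
Take $\lambda>-1$, interpreting $\lambda=0$ by continuity. The variables $X_i=\lambda^{-1}\log(1+\lambda A_i)$ satisfy Condition~\ref{cond:marg} with $c=2$. Decreasing functions of the maximum and log-convex functions of the sum are totally positive, and $g$ decreases for $m\geq1$. Replacing $g(m)$ by $g(m\vee1)$, and $\log(a_1+a_2)$ by $a_1+a_2-1$ where $a_1+a_2<1$, gives an integrable totally positive function, so Remark~\ref{rmk:robust} applies. The log odds ratio converges to $(1+\lambda-\lambda_+)z+4\alpha\log\cosh(\lambda_+z/2)$, whence
\[
\sigma=1+\lambda\quad(\lambda\leq0),\qquad\sigma=1+2\alpha\lambda\quad(\lambda\geq0).
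\]
Their transition at $\lambda=0$ is thus the general boundary $\sigma=1$. For $\lambda<0$, their joint tail exponent $1-\lambda$ attains the bound in Theorem~\ref{thm:mixed}(ii).
\end{Example}

\begin{Example}
A Gaussian copula whose precision matrix $(q_{ij})$ has non-positive off-diagonal entries is of the form~\eqref{eq:mrf}, with $\log\psi_{ij}=-q_{ij}g(x_i)g(x_j)$ and $g(x)=\Phi^{-1}(1-e^{-x})$. Since $g(t+z)-g(t)\to0$, both assumptions hold and all rates vanish. In particular, Gaussian factors of this kind in~\eqref{eq:mrf} have no effect on the blocks.
\end{Example}

\begin{Example}
\label{eg:sharp}
Let $f(x)\propto\exp(\theta\min x-b\sum_ix_i)$, with $\theta>d-1$ and $b=(1+\theta)/d$; for $d=2$ this is a distribution of \citet{Freund61}. Every non-trivial partition of $D$ has rate $\theta$, so $\sigma=\theta/(d-1)$. The variable $\min X$ is standard exponential and independent of $X_i-\min X$, which is zero with probability $1/d$ and otherwise exponential with rate $b$. Hence $e^t\,\Prob(X_i>t)\to\theta/(\theta+1-d)$. Transformation to exact margins is asymptotically a common shift, which preserves $\sigma$ and gives $\chi_D(t)\to1-1/\sigma$.
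\end{Example}

\begin{Example}
Assumption~\ref{as:far} cannot be omitted. Let $d=4$ and
\[
f(x)\propto\exp\Big\{-\tfrac76(x_1+x_2)-x_3-x_4+\sum_{i=1,2}\sum_{j=3,4}\min(2x_i/3,x_j)\Big\}.
\]
Assumption~\ref{as:conv} holds and all rates vanish. Given the ordering of $(2X_1/3,2X_2/3,X_3,X_4)$, its spacings are independent and exponential. If $a$ of the first two variables and $b$ of the last two lie above a spacing, its parameter is $7a/4+b-ab$. This equals $1$ for $(a,b)=(0,1)$ and $3/2$ for $(a,b)=(2,2)$, and is otherwise at least $7/4$. Condition~\ref{cond:marg} follows, and yet $\Prob(X_1>t,X_2>t)\geq e^{-t}$.
\end{Example}

\section{Model}
\label{sec:model}

\subsection{Construction}

Section~\ref{sec:criterion} suggests taking the rates as parameters. Consider
\begin{align}
f_\theta(x)=\exp\Big\{L(x)-\sum_{i\in D}\phi_i(x_i)\Big\},\qquad L(x)=\sum_{A\subseteq D,\,|A|\geq2}\theta_A\min_{i\in A}x_i, \label{eq:model}
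\end{align}
where the $\phi_i$ make the margins exactly standard exponential. Such a density exists and is unique; see Appendix~\ref{sec:proofmodel}. It has maximum entropy given the margins and the expectations of the minima.

Put $w(S)=\sum_{A\subseteq S}\theta_A$. The parameter space $\Theta$ consists of those $\theta$ for which $w$ is supermodular, that is, $w(S\cup S')+w(S\cap S')\geq w(S)+w(S')$. It contains every $\theta\geq0$. Since
\begin{align}
L(x)=\int_0^\infty w(\{j:x_j>u\})\dsp u, \label{eq:lovasz}
\end{align}
Condition~\ref{cond:mtp} holds on $\Theta$. Setting $\theta_A=0$ unless $A$ is a clique of a given graph yields a graphical model, and retaining only pairs leaves one parameter per edge.

\subsection{Extremal dependence properties}

For $\max y\leq t$ we have $\Gamma_\Pi(t,z;y)=z\,\omega(\Pi)$, where
\begin{align}
\omega(\Pi)=w(S)-\sum_{l=1}^kw(S_l). \label{eq:modelrate}
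\end{align}
The left side of~\eqref{eq:far} vanishes when $x_i-x_j\geq1$. Thus Theorem~\ref{thm:mixed} applies in full, and the blocks are determined by finitely many linear inequalities in $\theta$. For this model we can say more.

\begin{thm}
\label{thm:model}
Let $X$ have density $f_\theta$, $\theta\in\Theta$.
\begin{enumerate}[(i)]
\item For every $\beta\in[0,\infty)^d$,
\[
\lim_{t\to\infty}-t^{-1}\log\Prob(X_i>t\beta_i,\ i\in D)=\kappa(\beta):=\int_0^\infty r(\{i:\beta_i>u\})\dsp u .
\]
\item For every block $B$,
\begin{align}
\lim_{T\to\infty}\frac1T\int_0^T\sum_{A\subseteq B}\theta_A\{1-\chi_A(t)\}\dsp t=|B|-1. \label{eq:sumrule}
\end{align}
\item If $I$ meets more than one block, then the value of $\av{\chi_I}$ under $f_{\theta'}$ tends to zero as $\theta'\to\theta$ in $\Theta$.
\end{enumerate}
\end{thm}

Part~(i) gives, on the logarithmic scale, the function $\kappa$ of \citet{WT13} and the coefficients $\eta_I=1/r(I)$ of \citet{LT96}. It also shows that Theorem~\ref{thm:mixed}(ii) is sharp. Part~(ii) determines the strength of dependence in symmetric cases. For instance, if all pairs have parameter $\theta>2/d$ and the other parameters vanish, then $\chi_{\{i,j\}}(t)$ has long-run average $1-2/(d\theta)$.

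\begin{prop}
\label{prop:biv}
If $d=2$, then $\chi_D(t)\to(1-1/\theta)_+$ and $\eta_D=1/\max(2-\theta,1)$.
\end{prop}

The same formulas hold for each edge of a tree, whose bivariate margin is again of the form~\eqref{eq:model}. In general the model attains every combination of classes and coefficients $\eta_I$ that total positivity allows.

\begin{prop}
\label{prop:complete}
Suppose that $X$ satisfies Conditions~\ref{cond:marg} and~\ref{cond:mtp}, and that $-t^{-1}\log\Prob(X_i>t,\ i\in I)$ converges for every $I$. Then some $f_\theta$, $\theta\in\Theta$, has the same limits and the same asymptotically dependent sets.
\end{prop}

\subsection{Transitions between classes}

Every partition of $D$ is the set of blocks on an open subset of $\Theta$. To see this, take $\theta_B>|B|-1$ for each part $B$ with $|B|\geq2$, and let the remaining parameters be positive with sum less than one. Changes of class occur on the hyperplanes $\omega(\Pi)=|\Pi|-1$. By~\eqref{eq:r} and~\eqref{eq:modelrate}, $\kappa$ and all the $\eta_I$ are continuous across them. By Theorem~\ref{thm:model}(iii), the averaged dependence between two groups fades to zero as they separate. These are the multivariate counterparts of the transition found by \citet{WTDE17}.

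\section{Inference}
\label{sec:inference}

The functions $\phi_i$ are not explicit, but they can be eliminated by conditioning, as in the pseudo-likelihood of \citet{SY24}. We give a version that uses only observations exceeding a fixed threshold $u\geq0$.

Let $\tilde x,\tilde x'$ be obtained from $x,x'$ by exchanging their $i$th coordinates. If each of the four points has a coordinate above $u$, let $T^i(x,x')$ be the vector with entries
\[
\min_{j\in A}x_j+\min_{j\in A}x'_j-\min_{j\in A}\tilde x_j-\min_{j\in A}\tilde x'_j,\qquad|A|\geq2,
\]
and otherwise let $T^i(x,x')=0$. Given independent observations $X^1,\ldots,X^n$ in exponential margins, let $\hat\theta$ minimize, without constraints, the convex function
\begin{align}
\vartheta\mapsto\sum_{a<b}\sum_{i\in D}\log\big[1+\exp\{-\vartheta^{\top}T^i(X^a,X^b)\}\big]. \label{eq:pl}
\end{align}

\begin{prop}
\label{prop:inf}
If the density of the observations equals $f_\theta$ on $\{\max x>u\}$, then $n^{1/2}(\hat\theta-\theta)$ has a centred normal limit. This holds for every $\theta\in\Theta$, including those on class boundaries.
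\end{prop}

Minimizing~\eqref{eq:pl} is a logistic regression. If $\theta$ lies on none of the hyperplanes above, the blocks computed from $\hat\theta$ are correct with probability tending to one.

\section{Extensions and discussion}
\label{sec:discussion}

Under total positivity the dependence class is decided by the growth of odds ratios along the diagonal, and the critical rate is the same for all models. Total positivity is a real restriction. It excludes negative dependence and, by~\eqref{eq:chimtp} below, makes asymptotic dependence transitive. Spatial processes that are asymptotically dependent only at short range therefore lie outside our results. Model~\eqref{eq:model} is also defined for $\theta\notin\Theta$, and its behaviour there is open.

We have not shown that $\chi_I(t)$ converges for all $\theta$ when $d\geq3$, and do not claim that it does. This is why lower limits and averages appear in the statements. Proposition~\ref{prop:inf} treats the margins as known, and the performance of the model on data remains to be studied.

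\appendix
\section{Auxiliary results and proofs}
\label{sec:proofs}

\subsection{Preliminaries}

The letter $C$ denotes a finite constant that may change from line to line. We use two standard results. First, under Condition~\ref{cond:mtp}, if Borel sets satisfy $x\vee x'\in F$ and $x\wedge x'\in F'$ for all $x\in E$, $x'\in E'$, then
\begin{align}
\Prob(X\in E)\,\Prob(X\in E')\leq\Prob(X\in F)\,\Prob(X\in F') \label{eq:four}
\end{align}
\citep[Theorem~2.1]{KR80}. In particular,
\begin{align}
\chi_I(t)\chi_{I'}(t)\leq\chi_{I\cup I'}(t)\chi_{I\cap I'}(t). \label{eq:chimtp}
\end{align}
Second, if probability densities satisfy $f_1(x)f_2(x')\leq f_1(x\wedge x')f_2(x\vee x')$ for all $x,x'$, then there are random vectors $Y\leq Y'$ with densities $f_1$ and $f_2$ \citep{Preston74}.

For a partition $\Pi=\{S_1,\ldots,S_k\}$ of $S$ and a non-empty $U\subseteq S$, let $\Pi|U$ consist of the non-empty sets $S_l\cap U$. If $x'=x+\sum_lh_l$, where $h_l\geq0$ is supported on $S_l$, put
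\[
G_\Pi(x,x')=\ell(x')+(k-1)\ell(x)-\sum_l\ell(x+h_l).
\]

\begin{lem}
\label{lem:basic}
\begin{enumerate}[(i)]
\item If $x\leq x'\leq x''$ agree off $S$, then $G_\Pi(x,x')\geq0$ and $G_\Pi(x,x'')\geq G_\Pi(x,x')+G_\Pi(x',x'')$. Hence $G_\Pi$ is non-increasing in its first argument and non-decreasing in its second.
\item For each real $a<\omega(\Pi)$ there is a $C$ such that $\Gamma_\Pi(t,z;y)\geq az-C$ whenever $z\geq0$ and $\max y\leq t$.
\item We have $\omega(\Pi)\geq\omega(\Pi|U)$. If $\Pi''$ is obtained from $\Pi$ by merging the parts in a subfamily $\Pi'$, then $\omega(\Pi)\geq\omega(\Pi')+\omega(\Pi'')$.
\item The union of two intersecting cohesive sets is cohesive.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Condition~\ref{cond:mtp}, an increment $\ell(x+h)-\ell(x)$, $h\geq0$, is non-decreasing in the coordinates of $x$ outside the support of $h$. Adding the $h_l$ one at a time gives $G_\Pi\geq0$. If $x''=x'+\sum_lh_l'$, then $G_\Pi(x,x'')-G_\Pi(x,x')-G_\Pi(x',x'')$ equals
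\[
\sum_l\big[\{\ell(x'+h'_l)-\ell(x')\}-\{\ell(x+h_l+h'_l)-\ell(x+h_l)\}\big]\geq0.
\]

(ii) We may take $a>0$. There are $z_0,K$ such that $\Gamma_\Pi(t,z_0;y)\geq az_0$ whenever $t-\max y\geq K$. By~(i), $\Gamma_\Pi(t,z;y)\geq az_0\lfloor(z-K)/z_0\rfloor$ whenever $\max y\leq t$.

(iii) Let $y'$ denote $y$ extended by coordinates equal to $t$, as required. By~(i), $\Gamma_\Pi(t,z;y)\geq G_\Pi(x,x+z\one_U)=\Gamma_{\Pi|U}(t,z;y')$. Also $\Gamma_\Pi(t,z;y)=\Gamma_{\Pi'}(t,z;y')+\Gamma_{\Pi''}(t,z;y)$. Both claims follow from~(ii).

(iv) Let $U,U'$ be the two sets, and let $\Pi$ partition $U\cup U'$ into $k\geq2$ parts. Let $\Pi'$ consist of the $k'$ parts that meet $U$. All $k-k'+1$ parts of $\Pi''$ meet $U'$, so
\[
\omega(\Pi)\geq\omega(\Pi'|U)+\omega(\Pi''|U')>(k'-1)+(k-k').
\]
The last inequality is strict because at least one of the two partitions has more than one part.
\end{proof}

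\subsection{Lower bounds: proof of Theorem~\ref{thm:mixed}(i) and (ii)}

The idea is to take, for each variable, a copy of $X$ in which that variable is extreme, and to gather the extreme coordinates into a single copy. The order in which the copies are combined is important.

\begin{prop}
\label{prop:lower}
Let $U\subseteq D$ have $m\geq2$ elements, and let $\rho$ be the maximum of $|\Pi|-1-\omega(\Pi)$ over partitions of $U$ with at least two parts. There is a $K$ such that
\[
\pi(t)=e^t\,\Prob\Big(\min_{i\in U}X_i>t,\ \max X\leq t+K\Big)
\]
satisfies $\liminf\pi(t)>0$ if $\rho<0$, and $\liminf t^{-1}\log\pi(t)\geq-\rho$ if $\rho\geq0$.
\end{prop}

\begin{proof}
Fix a real $\rho'>\rho$, and choose $K$ with $dce^{-K}\leq1/(2c)$. For $i\in U$, the set $E_i=\{x:x_i>t,\ \max x\leq t+K\}$ has probability at least $e^{-t}/(2c)$.

\emph{Step 1: merging.} Start with a list of vectors $x^i\in E_i$, $i\in U$. At stage $n=1,\ldots,m-1$, select two members $a^n,b^n$ of the list for which $\max(a^n\wedge b^n)$ is largest, breaking ties by a fixed rule. Replace them by $a^n\vee b^n$, and set aside $v^n=a^n\wedge b^n$. The final list contains only $J=\bigvee_ix^i$. Put $s_n=\max v^n$. Since $(a\vee b)\wedge x=(a\wedge x)\vee(b\wedge x)$, we have $s_1\geq\cdots\geq s_{m-1}$.

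Write $x\wedge u$ for $x$ truncated at a level $u$. For $u\geq s_n$, let
\[
g_n(u)=\ell\{(a^n\vee b^n)\wedge u\}+\ell(v^n)-\ell(a^n\wedge u)-\ell(b^n\wedge u).
\]
This is $G\{v^n,(a^n\vee b^n)\wedge u\}$ for the two parts $\{j:a^n_j>b^n_j\}$ and $\{j:a^n_j<b^n_j\}$, and is zero if either is empty. By Lemma~\ref{lem:basic}(i), $g_n$ is non-negative and non-decreasing. Moreover
\begin{align}
\sum_ng_n(\infty)=\ell(J)+\sum_n\ell(v^n)-\sum_i\ell(x^i). \label{eq:gain}
\end{align}

\emph{Step 2: the gain in density.} Suppose that $s_{m-1}<t$. Cut $[s_{m-1},t]$ at all coordinates of all the $x^i$, giving at most $md+1$ intervals. Let $[u,u']$ be one of them, and suppose that exactly $k-1\geq1$ of the $s_n$ are at most $u$. Let $y^1,\ldots,y^k$ be the list before the last $k-1$ stages. By the selection rule, the sets $S_l=\{j:y^l_j>u\}$ are disjoint. Each $S_l$ contains the indices $i$ of the $x^i$ merged into $y^l$. Thus $\Pi=\{S_1,\ldots,S_k\}$ restricts to a partition of $U$ with $k$ parts, and $\omega(\Pi)>k-1-\rho'$ by Lemma~\ref{lem:basic}(iii).

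For $s\in[u,u']$, telescoping gives
\[
\sum_{n:s_n\leq u}g_n(s)=\ell(J\wedge s)-\sum_l\ell(y^l\wedge s)+\sum_{n:s_n\leq u}\ell(v^n).
\]
Now $y^l\wedge u'=y^l\wedge u+(u'-u)\one_{S_l}$, and $y^l\wedge u\leq J\wedge u$ with equality on $S_l$. The increment $\ell(y^l\wedge u')-\ell(y^l\wedge u)$ is therefore no larger than the corresponding increment from $J\wedge u$. Let $y$ be the part of $J$ outside $\bigcup_lS_l$, so that $\max y\leq u$. By Lemma~\ref{lem:basic}(ii),
\[
\sum_{n:s_n\leq u}\{g_n(u')-g_n(u)\}\geq\Gamma_\Pi(u,u'-u;y)\geq(k-1-\rho')(u'-u)-C.
\]
There are finitely many possible $\Pi$, so $C$ depends on neither $t$ nor the $x^i$. Summing over the intervals,
\[
\sum_ng_n(\infty)\geq\sum_n(t-s_n)_+-\rho'(t-s_{m-1})_+-C,
\]
and this also holds when $s_{m-1}\geq t$. The numbers $\tau_n=t+K-\max v^n\in[0,t+K]$ differ from $(t-s_n)_+$ by at most $K$. Hence~\eqref{eq:gain} yields
\begin{align}
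\prod_if(x^i)\leq C\,f(J)\,\exp\big(\rho'\max_n\tau_n\big)\prod_nf(v^n)e^{-\tau_n}. \label{eq:pointwise}
\end{align}

\emph{Step 3: integration.} The map $(x^i)\mapsto(J,v^1,\ldots,v^{m-1})$ permutes the $m$ values in each coordinate. Its domain thus splits into at most $(m!)^d$ Borel pieces, on each of which it is injective and preserves Lebesgue measure. The vector $J$ lies in the set defining $\pi(t)$. By Condition~\ref{cond:marg}, the integral of $f(v^n)e^{-\tau_n}$ over $\{j\leq\tau_n<j+1\}$ is at most $Ce^{-t}$ for each integer $j\geq0$. Integrating~\eqref{eq:pointwise} over $\prod_iE_i$ gives
\[
(2c)^{-m}e^{-mt}\leq C\,e^{-t}\pi(t)\,e^{-(m-1)t}\sum_{0\leq j\leq t+K}(j+1)^{m-2}e^{\rho'j}.
\]
If $\rho<0$, take $\rho'<0$, so that the sum is bounded. Otherwise the sum is $\exp\{\rho't+o(t)\}$, and we let $\rho'\downarrow\rho$.
\end{proof}

By Lemma~\ref{lem:basic}(iv) the blocks partition $D$, and a cohesive set has $\rho<0$. This proves Theorem~\ref{thm:mixed}(i). For~(ii), take $U$ to be a set attaining the minimum in~\eqref{eq:r}, so that $r(I)=1+\rho_+$. Singletons are covered by Condition~\ref{cond:marg}.

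\subsection{Upper bounds: proof of Theorem~\ref{thm:main}}

Fix a partition $\Pi=\{S_1,\ldots,S_k\}$ of $S$, $k\geq2$, and a number $K>0$. Put
\[
Q_t=(t,t+K]^S,\qquad Q^l_{s,t}=(t,t+K]^{S_l}\times(s,s+K]^{S\setminus S_l},\qquad f(Q;y)=\int_Qf(x,y)\dsp x.
\]

\begin{lem}
\label{lem:swap}
For $0<s\leq t-K$ and all $y$,
\[
f(Q_t;y)\,f(Q_s;y)^{k-1}\leq\exp\{\Gamma_\Pi(s,t+K-s;y)\}\prod_{l=1}^kf(Q^l_{s,t};y).
\]
\end{lem}

\begin{proof}
On $[s,t+K]^S$ let $g(x)=G_\Pi\{(s\one,y),(x,y)\}$. Then $g$ is non-negative, non-decreasing and at most $\Gamma_\Pi(s,t+K-s;y)$. Also $\ell(x,y)-g(x)$ is a sum of $k$ functions, the $l$th depending only on the coordinates in $S_l$.

Given $x^1\in Q_t$ and $x^2,\ldots,x^k\in Q_s$, exchange the $S_l$-coordinates of $x^1$ and $x^l$ for each $l\geq2$. This is a measure-preserving bijection onto $\prod_lQ^l_{s,t}$, and the resulting vectors satisfy $\tilde x^l\geq x^l$ for $l\geq2$. Therefore
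\[
\sum_l\{\ell(x^l,y)-\ell(\tilde x^l,y)\}=\sum_l\{g(x^l)-g(\tilde x^l)\}\leq g(x^1).
\]
Exponentiating and integrating gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma>1$ then $D$ is cohesive, and Proposition~\ref{prop:lower} applies. It remains to prove~\eqref{eq:bound}, which contains the converse. Suppose that $0<\chi_0<\underline\chi_D$, so that $\chi_0<c$. We show that every partition $\Pi$ of $D$ into $k\geq2$ parts has
\begin{align}
\omega(\Pi)\geq(k-1)\,c/(c-\chi_0). \label{eq:target}
\end{align}

Choose $K$ with $dce^{-K}\leq\chi_0/2$. Let $s$ be so large that $\chi_D(u)\geq\chi_0$ for all $u\geq s$, and let $t\geq s+K$. Then $\Prob(X\in Q_u)\geq\chi_0e^{-u}/2$ for $u\geq s$. Let $\xi_l$ and $\zeta_l$ be the minima of $X$ over $S_l$ and $D\setminus S_l$ respectively. For $u\geq s+K$ define the disjoint events
\[
E_l=\{s<X_j\leq s+K,\ j\notin S_l\},\qquad F_l(u)=\{s+K<\zeta_l\leq u\},
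\]
and the ratio
\[
R_l(u)=\frac{\Prob\{\xi_l>u,\ E_l\cup F_l(u)\}}{\Prob(\xi_l>u,\ E_l)},\qquad R_l(s+K)=1.
\]
For $u'>u$, inequality~\eqref{eq:four} gives
\[
\Prob(\xi_l>u',E_l)\,\Prob\{\xi_l>u,F_l(u')\}\leq\Prob\{\xi_l>u',F_l(u')\}\,\Prob(\xi_l>u,E_l).
\]
Also $\Prob\{\xi_l>u,E_l\cup F_l(u)\}\leq\Prob(\xi_l>u,\zeta_l\leq u)\leq(c-\chi_0)e^{-u}$. Consequently
\[
R_l(u')\geq\frac{\Prob\{\xi_l>u,\ E_l\cup F_l(u')\}}{\Prob(\xi_l>u,\ E_l)}
\geq R_l(u)\Big\{1+\frac{e^u\,\Prob(\xi_l>u,\ u<\zeta_l\leq u')}{c-\chi_0}\Big\}.
\]
The smallest coordinate of $X$ lies outside $S_l$ for $k-1$ values of $l$, so
\[
\sum_l\Prob(\xi_l>u,\ u<\zeta_l\leq u')\geq(k-1)\,\Prob(u<\min X\leq u').
\]
Take logarithms and sum over $l$ and over a subdivision of $[s+K,t]$ whose mesh tends to zero. The $\zeta_l$ have continuous distributions, so the fractions in braces tend to zero uniformly. We obtain
\[
\sum_l\log R_l(t)\geq\frac{k-1}{c-\chi_0}\,\E\big(e^{\min X};\ s+K<\min X\leq t\big)\geq\frac{(k-1)\chi_0}{c-\chi_0}\,(t-s)-C,
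\]
since the expectation equals $\chi_D(s+K)-\chi_D(t)+\int_{s+K}^t\chi_D(u)\dsp u$.

Finally, $\Prob(X\in Q^l_{s,t})\leq\Prob(\xi_l>t,E_l)\leq ce^{-t}/R_l(t)$. Lemma~\ref{lem:swap} now gives
\[
\Gamma_\Pi(s,t+K-s)\geq(k-1)(t-s)+\sum_l\log R_l(t)-C\geq\frac{(k-1)c}{c-\chi_0}\,(t-s)-C,
\]
with $C$ independent of $s$ and $t$. This proves~\eqref{eq:target}. Thus $\chi_0\leq c(1-1/\sigma)$, and we let $\chi_0\uparrow\underline\chi_D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixed}(iii)}

Integrating out the variables that are not extreme could create further dependence between those that are. The next lemma shows that at most thresholds it does not.

\begin{lem}
\label{lem:mean}
Let $\Pi$ partition $S$ into $k\geq2$ parts. Suppose that Assumption~\ref{as:conv} holds, and that~\eqref{eq:far} holds for all $i\in S$, $j\notin S$. For each $\delta\in(0,1)$ there is an $\varepsilon>0$, depending only on $(\delta,c,d)$, such that $\omega(\Pi)\leq k-1+\varepsilon$ implies
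\[
\av{\chi_S}\leq4c\delta+M\sum_{j\notin S}\av{\chi_{S\cup\{j\}}}
\]
for some $M<\infty$. For model~\eqref{eq:model}, $M$ can be taken to depend only on $(\delta,d)$.
\end{lem}

\begin{proof}
Choose $K\geq1$ with $dce^{-K}\leq\delta$, and put $C_1=dce^{dK+2}$. Choose an integer $N$ with $12C_1/\delta+1\leq\delta(N+1)$, and put $\varepsilon=1/\{(N+1)K\}$ and $H=4dNK/\delta$. Define
\[
p_t(y)=e^tf(Q_t;y),\qquad m_t=\int p_t(y)\dsp y,\qquad\nu_t=p_t/m_t.
\]
Then $m_t\leq c$ and $\chi_S(t)\leq m_t+\delta$. If $S=D$, then $p_t=m_t$ and all conditions on $y$ below are void.

The density $\nu_t$ is that of the remaining variables given $X_S\in Q_t$. For $s\leq t$, the coupling result of \citet{Preston74}, applied to $X$ conditioned on $X_S\in Q_s$ and on $X_S\in Q_t$, provides vectors $Y\leq Y'$ with densities $\nu_s$ and $\nu_t$. Thus $\mu_t=\int\|y\|_1\nu_t(y)\dsp y$ is non-decreasing. There is also an $\epsilon_0\in(0,1)$ such that $\nu_s$ gives mass at most $1/4$ to $\{\min y<\epsilon_0\}$ for all $s\geq1$.

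\emph{Step 1: two uniform bounds.} There is a $\Lambda\geq NK$ such that the following hold for $t\geq\Lambda+1$ and $s=t-nK$, $1\leq n\leq N$. First,
\begin{align}
\Gamma_\Pi(s,t+K-s;y)\leq(k-1)(t-s)+dK+2\qquad\text{if }\max y\leq t-\Lambda. \label{eq:u1}
\end{align}
This follows from Assumption~\ref{as:conv}, since the limit of the left side is at most $(k-1+\varepsilon)(n+1)K$. Second, the ratio $g=\nu_t/\nu_s$ satisfies
\begin{align}
g(y')\leq2g(y)\qquad\text{if }\epsilon_0\one\leq y\leq y'\leq(t-\Lambda)\one\text{ and }\|y'-y\|_1\leq H. \label{eq:u2}
\end{align}
To see this, take $x\in Q_s$ and $x'\in Q_t$. Move from $x$ to $x'$, and from $y$ to $y'$, in boundedly many steps, each changing one coordinate by at most one. Then $\ell(x',y')+\ell(x,y)-\ell(x',y)-\ell(x,y')$ is a sum of boundedly many two-variable log odds ratios. By Lemma~\ref{lem:basic}(i), each is at most the left side of~\eqref{eq:far} at a point of $[\epsilon_0,\infty)^d$ with $x_i-x_j\geq\Lambda-NK$. For large $\Lambda$ the sum is at most $\log2$, and integration over $x,x'$ gives~\eqref{eq:u2}.

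For model~\eqref{eq:model} both bounds hold with $\Lambda=NK$. Indeed, on $\{\max y\leq s\}$ the log odds ratio equals its limit and $g$ is constant.

\emph{Step 2: the total overlap is bounded.} Let
\[
O_n(t)=\int_{\max y\leq t-\Lambda}\min\{p_t(y),p_{t-nK}(y)\}\dsp y.
\]
By Lemma~\ref{lem:swap} and~\eqref{eq:u1}, $p_tp_s^{k-1}\leq e^{dK+2}\prod_l\{e^tf(Q^l_{s,t};y)\}$ on this region. Taking $k$th roots gives $\min(p_t,p_s)\leq e^{dK+2}\sum_le^tf(Q^l_{s,t};y)$. For fixed $l$, the sets $Q^l_{t-nK,t}$ are disjoint and lie in $\{x_i>t\}$ for $i\in S_l$. Therefore
\begin{align}
\sum_{n=1}^NO_n(t)\leq C_1. \label{eq:overlap}
\end{align}

\emph{Step 3: few thresholds are heavy.} Call $t$ \emph{heavy} if $m_t\geq\delta$. Put
\[
b_t=\int_{\max y>t-\Lambda}p_t(y)\dsp y\leq e^\Lambda\sum_{j\notin S}\chi_{S\cup\{j\}}(t-\Lambda).
\]
Call a heavy $t\geq\Lambda+1$ \emph{regular} if $b_t\leq\delta/4$ and $\mu_t-\mu_{t-NK}\leq H/4$.

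Suppose that $t$ is regular and $s=t-nK$ is heavy, $1\leq n\leq N$. By Markov's inequality and the choice of $\epsilon_0$, the pair $(Y,Y')$ meets the conditions in~\eqref{eq:u2} with probability at least $1/4$. On this event either $g(Y)\geq1$ or $g(Y')<2$. Hence
\[
\frac14\leq3\int_{\max y\leq t-\Lambda}\min\{\nu_s(y),\nu_t(y)\}\dsp y\leq\frac{3\,O_n(t)}{\delta}.
\]
By~\eqref{eq:overlap}, at most $12C_1/\delta$ of the points $t-nK$ are heavy. Among any $N+1$ consecutive terms of a progression with difference $K$, therefore, at most $12C_1/\delta+1$ are regular, as is seen by considering the largest regular term. So the regular points have upper Lebesgue density at most $\delta$.

The points with $b_t>\delta/4$ have upper density at most $4\av{b}/\delta$. If $T$ is heavy, then $\E(X_j-T)_+\leq ce^{-T}$ gives $\mu_T\leq d(T+c/\delta)$, and
\[
\int_{NK+1}^T(\mu_t-\mu_{t-NK})\dsp t\leq NK\mu_T\leq dNK(T+c/\delta).
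\]
As $m_t$ is continuous, we can apply this at the last heavy point below any given level. The heavy points with $\mu_t-\mu_{t-NK}>H/4$ thus have upper density at most $4dNK/H=\delta$.

Altogether $\av{\chi_S}\leq2\delta+c(2\delta+4\av{b}/\delta)$, which gives the claim with $M=4ce^\Lambda/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}(iii)]
We show that $\av{\chi_S}=0$ for all $S\supseteq I$, by downward induction on $|S|$. Suppose first that some block $B$ meets $S$ but is not contained in it. Then $\chi_S\chi_B\leq c\chi_{S\cup B}$ by~\eqref{eq:chimtp}, and $\underline\chi_B>0$, so the induction hypothesis applies. Otherwise $S$ is a union of at least two blocks, and so is not cohesive. Lemma~\ref{lem:mean} then gives $\av{\chi_S}\leq4c\delta$ for every $\delta$. The second case includes the starting point $S=D$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:model}}
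\label{sec:proofmodel}

Let $p_0$ be a product of marginal densities. Theorem~1 of \citet{SY24} states that if $L$ and $\exp\{L-\sum_ib_i(x_i)\}$ are $p_0$-integrable, for some integrable functions $b_i$, then there is a unique density of the form $\exp\{L-\sum_ia_i(x_i)\}p_0$ with the same margins as $p_0$. Our $L$ is Lipschitz, so linear $b_i$ suffice. The marginal constraints read
\begin{align}
\phi_i(t)=t+\log\int\exp\Big\{L(x)-\sum_{j\neq i}\phi_j(x_j)\Big\}\prod_{j\neq i}\mathrm{d}x_j,\qquad x_i=t, \label{eq:schr}
\end{align}
for almost every $t$. The right side is Lipschitz in $t$, and we use this version of $\phi_i$. Then $\ell$ is Lipschitz on $[0,\infty)^d$, so
\begin{align}
f_\theta(x)\leq C\,\Prob(X\in x+[0,1]^d)\leq Ce^{-\max x}. \label{eq:envelope}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
(i) Let $\mathcal B$ be the partition into blocks. For a union $S$ of $k$ blocks put
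\[
h(S)=k-\omega(\mathcal B|S)=\sum_{B\in\mathcal B,\,B\subseteq S}\{1+w(B)\}-w(S),\qquad h(\emptyset)=0.
\]
This is submodular on unions of blocks. We first show that
\begin{align}
r(I)=\min\{h(S):S\supseteq I,\ S\text{ a union of blocks}\}. \label{eq:rh}
\end{align}
Let $S$ be a union of blocks. Among its partitions that maximize $|\Pi|-\omega(\Pi)=\sum_l\{1+w(S_l)\}-w(S)$, take one with the most parts. Each part is cohesive, since otherwise it could be split without loss. So each part lies in a block. No block is split, since reuniting it would give a strict gain. Thus the maximum is $h(S)$. For an arbitrary $S$, let $\bar S$ be the union of the blocks meeting it. By Lemma~\ref{lem:basic}(iii), the partition $\Pi=\mathcal B|S$ has $|\Pi|-\omega(\Pi)\geq h(\bar S)$. This proves~\eqref{eq:rh}.

Let $x^B$ be $x$ with its coordinates outside $B$ set to zero, and let $A_u=\{j:x_j>u\}$. By~\eqref{eq:lovasz},
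\begin{align}
\ell(x)-\ell(0)=\sum_{B\in\mathcal B}\{\ell(x^B)-\ell(0)\}+\int_0^{\max x}\omega(\mathcal B|A_u)\dsp u. \label{eq:decomp}
\end{align}
Now $\sum_B\max x^B$ is the integral over $u$ of the number of blocks meeting $A_u$. Applying~\eqref{eq:envelope} to each $x^B$ therefore gives $\ell(x)\leq C-\int h(\bar A_u)\dsp u\leq C-\kappa(x)$. The function $\kappa$ is non-decreasing, homogeneous and at least $\max x$. For every $\epsilon\in(0,1)$ it follows that
\[
\Prob(X_i>t\beta_i,\ i\in D)\leq Ce^{-(1-\epsilon)t\kappa(\beta)}\int e^{-\epsilon\max x}\dsp x.
\]

For the reverse bound, Proposition~\ref{prop:lower} with $U=D$, together with the Lipschitz property, gives $\ell(t\one_D)\geq-h(D)t-o(t)$. By~\eqref{eq:decomp} this says that $\sum_B\{\ell(t\one_B)+t\}\geq-o(t)$. Each term is bounded above, by~\eqref{eq:envelope}, so
\begin{align}
\ell(t\one_B)=-t+o(t),\qquad B\in\mathcal B. \label{eq:blockrate}
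\end{align}
Hence $\ell(tx)=-t\int h(A_u)\dsp u+o(t)$ whenever $x$ is constant on each block.

If $I\subseteq I'$, and $S,S'$ attain~\eqref{eq:rh} for $I,I'$, then $h(S\cap S')\leq h(S)+h(S')-h(S\cup S')\leq h(S)$. So $S\cap S'$ also attains it for $I$, and minimizers for the level sets of $\beta$ can be chosen nested. They are the level sets of a vector $x\geq\beta$ that is constant on blocks and has $\int h(A_u)\dsp u=\kappa(\beta)$. The probability in~(i) is at least that of the cube $tx+[0,1]^d$, which is $\exp\{-t\kappa(\beta)+o(t)\}$.

(ii) Differentiating~\eqref{eq:schr} gives
\[
\phi_i'(t)=1+\sum_{A\ni i}\theta_Aq_{A,i}(t),\qquad q_{A,i}(t)=\Prob(X_j>t,\ j\in A\setminus\{i\}\mid X_i=t).
\]
The density of $\min_{j\in A}X_j$ is $e^{-t}\sum_{i\in A}q_{A,i}(t)$. Integration by parts yields
\[
\int_0^T\sum_{i\in A}q_{A,i}(t)\dsp t=1-\chi_A(T)+\int_0^T\chi_A(t)\dsp t,
\]
which is $o(T)$ if $A$ meets two blocks. Thus
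\[
\sum_{i\in B}\phi_i(T)=|B|T+\int_0^T\sum_{A\subseteq B}\theta_A\chi_A(t)\dsp t+o(T).
\]
By~\eqref{eq:blockrate} the left side is $\{1+w(B)\}T+o(T)$, and~\eqref{eq:sumrule} follows.

(iii) Every $S\supseteq I$ has a partition with $k\geq2$ parts whose rate under $\theta$ is at most $k-1$. By~\eqref{eq:modelrate}, its rate under $\theta'$ is at most $k-1+\varepsilon$ when $\theta'$ is near $\theta$. Lemma~\ref{lem:mean} applies to $f_{\theta'}$ with $M$ independent of $\theta'$. Downward induction on $|S|$ gives $\limsup_{\theta'\to\theta}\av{\chi_S}\leq4\delta$ for every $\delta$, so this upper limit is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:biv}]
The value of $\eta_D$ follows from~\eqref{eq:r}, and the case $\theta=0$ is independence. Let $\theta>0$. By uniqueness $f_\theta$ is symmetric. Put $p(t)=\Prob(X_2>t\mid X_1=t)$ and $q(t)=e^tf_\theta(t,t)$. Since $\phi_i'=1+\theta p$, differentiation gives
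\[
p'=\theta p(1-p)-q,\qquad(\log q)'=\theta-1-2\theta p.
\]
If $\theta\leq1$, then $q$ is decreasing. As $q\leq C\chi_D$ and $\av{\chi_D}=0$, we have $q\to0$. For each $K$, the Lipschitz property gives $\chi_D(t)\leq C_Kq(t)+2e^{-K}$, so $\chi_D(t)\to0$.

If $\theta>1$, put $p_*=(\theta-1)/(2\theta)$ and $q_*=\theta p_*(1-p_*)$. At a stationary point of $\log q$ we have $(\log q)''=2\theta(q-q_*)$. Such a point is a strict minimum if $q>q_*$, a strict maximum if $q<q_*$, and an equilibrium of the system if $q=q_*$. It follows that $q$ is eventually monotone. By~\eqref{eq:envelope} and Proposition~\ref{prop:lower}, $\log q$ is bounded, so it converges. Its second derivative is bounded, so $(\log q)'\to0$ and $p\to p_*$. Hence $\chi_D(t)=2e^t\int_t^\infty p(u)e^{-u}\dsp u\to1-1/\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Denote the limits by $r_0(I)$. The function $r_0$ is non-decreasing, equals one on singletons, and is submodular by~\eqref{eq:chimtp}. The same inequality shows that the maximal asymptotically dependent sets form a partition $\mathcal B$. On non-empty subsets of its parts, $r_0=1$. Put
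\[
w(S)=|S|-r_0(S)+\#\{B\in\mathcal B:B\subseteq S,\ |B|\geq2\}.
\]
This is supermodular and vanishes when $|S|\leq1$, so M\"obius inversion defines a $\theta\in\Theta$.

A partition of $B\in\mathcal B$ into $k\geq2$ parts has rate $k$, so $B$ is cohesive. If $S$ meets $k\geq2$ members of $\mathcal B$, then $\omega(\mathcal B|S)=k-r_0(S)\leq k-1$, so $S$ is not. The blocks are therefore the members of $\mathcal B$, and $h=r_0$ on their unions. By submodularity, $r_0(I\cup B)=r_0(I)$ whenever $B$ meets $I$. Now~\eqref{eq:rh} gives $r=r_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:inf}}

Up to normalization, \eqref{eq:pl} is a $U$-statistic whose kernel is smooth and convex in $\vartheta$. Its first three derivatives are bounded, uniformly in $\vartheta$, by variables with all moments finite. The minimizer of such a criterion has a centred normal limit at rate $n^{1/2}$ if the expected gradient at $\theta$ vanishes and the expected Hessian is positive definite \citep{Bose98}. We check these two conditions.

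Write $F=f_\theta(x)f_\theta(x')$ and $\tilde F=f_\theta(\tilde x)f_\theta(\tilde x')$. Where $T^i\neq0$ we have $\exp(\theta^\top T^i)=F/\tilde F$. The $i$th term of the expected gradient is therefore $-\iint T^iF\tilde F/(F+\tilde F)\dsp x\dsp x'$. This is zero, because the exchange reverses the sign of the integrand.

If the expected Hessian annihilates a vector $\gamma$, then $\gamma^\top T^i=0$ almost everywhere for every $i$. By continuity, $\sum_A\gamma_A\min_{j\in A}x_j$ is then a sum of functions of single coordinates on $(u,\infty)^d$. Its increment from $(u+1)\one_D$ to $(u+1)\one_D+\one_S$ is $\sum_{A\subseteq S}\gamma_A$. This vanishes for singletons, and hence by additivity for every $S$. So $\gamma=0$. \qed

\end{document}
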